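\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Indec}{Indec}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Summands of cohomologies via covers of degree prime to $p$]{Summands of cohomologies of curves\\ via covers of degree prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $G$ be a finite group whose $p$-Sylow subgroups are not cyclic, where $p$ is odd. Garnek proved that infinitely many indecomposable representations of $G$ occur as direct summands in the Hodge cohomology, and also in the de Rham cohomology, of curves in characteristic~$p$. We give a short proof of this theorem. It replaces patching and the local decomposition of cohomology by Bertini's theorem and the trace map, and it requires no description of the summands.
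\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Let $k$ be an algebraically closed field of characteristic $p > 0$ and let $G$ be a finite group. By a theorem of Higman \cite{Higman}, there are infinitely many indecomposable $k[G]$-modules exactly when the $p$-Sylow subgroups of $G$ are not cyclic. One may ask how many of them are visible in the cohomology of curves. For $\star \in \{Hdg, dR\}$, let $\Indec^{\star}(k[G])$ be the set of isomorphism classes of indecomposable direct summands of the $k[G]$-modules $H^1_{\star}(X)$. Here $X$ runs over the smooth projective connected curves over $k$ with an action of $G$, and
\[
	H^1_{Hdg}(X) := H^0(X, \Omega_X) \oplus H^1(X, \mc O_X).
\]
The work of Bleher and Camacho \cite{BC} shows that $\Indec^{Hdg}(k[G])$ is infinite for the Klein group in characteristic~$2$. Odd characteristic was settled by Garnek \cite{Garnek}, and our purpose is to give a simpler proof of his result.

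\begin{mainthm}[Garnek]
	If $p > 2$ and the $p$-Sylow subgroups of $G$ are not cyclic, then both $\Indec^{Hdg}(k[G])$ and $\Indec^{dR}(k[G])$ are infinite.
\end{mainthm}

The proof in \cite{Garnek}, which is the only earlier one known to us, has two steps. The first concerns a subgroup $H \cong \ZZ/p \times \ZZ/p$ of $G$. It decomposes the cohomologies of a family of $H$-covers into indecomposable modules, and distinguishes these by computing their socle filtrations. The second step passes from $H$ to $G$. It patches three covers together, with ramification chosen so that the result has a so-called magical element, and then applies the decomposition theorems of \cite{GarnekI} and \cite{GarnekII}. We keep the division into two steps, but need none of these tools.

Here is a sketch of the argument. For $\beta \in k \setminus \FF_p$, let $L_{\beta}$ be the monic polynomial with simple roots at the elements of $\FF_p + \FF_p \beta$. The group $H$ acts by translations of $x$ on the curves
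\begin{equation} \label{eqn:curves}
	Y_{\beta} : \ y^{p^2 - 1} = L_{\beta}(x) \qquad \textrm{and} \qquad X_{\beta} : \ y^2 = L_{\beta}(x).
\end{equation}
By the Krull--Schmidt theorem, it is enough to find infinitely many direct summands of one fixed dimension, indecomposable or not. The curve $Y_{\beta}$ is a smooth plane curve, and its monomial basis of differentials displays a two-dimensional summand that determines~$\beta$. For $X_{\beta}$, we recover $\beta$ from the annihilator of $H^1_{dR}(X_{\beta})$ in $k[H]$.

The main new point is the passage from $H$ to $G$. Let $X$ be any curve with a faithful action of $H$ that fixes a point. We construct a connected curve $Z$ with a faithful action of $G$ and an $H$-equivariant map $Z \to X$ \emph{of degree prime to $p$}. The trace then splits the cohomologies of $X$ off those of $Z$. To find $Z$, note that $G$ acts on $X^{[G:H]}$ and preserves the union of the coordinate axes, which has degree $1$ over~$X$. We include this union in an invariant complete intersection of degree divisible by~$p$. The residual curve is irreducible and has degree $\equiv -1 \pmod p$.

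Several ingredients are borrowed. The curves \eqref{eqn:curves} are the curves $X_{m, \alpha}$ of \cite{Garnek} for $m \in \{p^2 - 1, 2\}$ and $\alpha = -\beta^{-p}$, written in other coordinates. The de Rham cocycles we use come from \cite[Section~5]{Garnek}, and our annihilating operator was suggested by a relation in \cite[Lemma~5.12]{Garnek}. Related computations may be found in \cite{Hortsch} and \cite{KT} for hyperelliptic curves and in \cite{LK} for the Drinfeld curve. Constructing varieties with a group action by slicing a quotient goes back to Godeaux and Serre (see \cite{Serre}, and \cite{Bragg} for a recent use). Passing to a residual curve is the classical method of linkage (cf.~\cite{PS}, \cite{KA}). No result of \cite{Garnek}, \cite{GarnekI} or \cite{GarnekII} is assumed below. We do not recover the explicit decompositions of \cite{Garnek}, which go beyond Main Theorem.

\subsection*{Outline of the paper}
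Section~\ref{sec:notation} recalls Bertini's theorem and the trace map. Section~\ref{sec:family} introduces the curves \eqref{eqn:curves}. Sections~\ref{sec:holo} and~\ref{sec:dR} show how to read off $\beta$ from their cohomologies. In Section~\ref{sec:proof} we construct the cover of degree prime to~$p$ and deduce Main Theorem.

\section{Notation and preliminaries} \label{sec:notation}
By a \emph{$G$-curve} we mean a smooth projective connected curve over $k$ with a faithful action of $G$. An element $\gamma \in G$ acts on functions, forms and cohomology by $(\gamma^{-1})^*$.

We use the following form of Bertini's theorem, which holds in every characteristic (see \cite[Th\'eor\`emes~6.3 and~6.10, Corollaire~6.11]{Jouanolou}).
\begin{Theorem} \label{thm:bertini}
	Let $S$ be a smooth irreducible variety over $k$ of dimension $n \ge 2$ and let $\psi : S \to \PP^M$ be a morphism with finite fibres. Then the preimage under $\psi$ of the intersection of $n-1$ general hyperplanes is irreducible of dimension one. If $\psi$ is unramified, this preimage is moreover a smooth scheme.
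\end{Theorem}

The next lemma is standard as well.
\begin{Lemma} \label{lem:trace}
	Let $H$ be a finite group and let $\varphi : Z \to X$ be an equivariant finite morphism of $H$-curves with $p \nmid \deg \varphi$. Then for $\star \in \{Hdg, dR\}$ the $k[H]$-module $H^1_{\star}(X)$ is a direct summand of $H^1_{\star}(Z)$.
\end{Lemma}
\begin{proof}
	The morphism $\varphi$ is separable. Its trace maps $\varphi_* \mc O_Z \to \mc O_X$ and $\varphi_* \Omega_Z \to \Omega_X$ are given by summing over the conjugates in a Galois closure of $k(Z)/k(X)$. Hence they commute with $d$ and with $H$, and $\tr \circ \, \varphi^* = \deg \varphi$. Thus $(\deg \varphi)^{-1} \tr$ is an equivariant retraction of the map of complexes $\varphi^* : \Omega_X^{\bullet} \to \varphi_* \Omega_Z^{\bullet}$. Since $\varphi$ is finite, $\varphi_*$ does not change the cohomology of $\mc O_Z$, $\Omega_Z$ or $\Omega_Z^{\bullet}$, and the lemma follows.
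\end{proof}

\section{Two families of $\ZZ/p \times \ZZ/p$-covers} \label{sec:family}
In Sections~\ref{sec:family}--\ref{sec:dR} we assume that $p > 2$ and write $q := p^2$ and $H := \langle \sigma, \tau \rangle \cong \ZZ/p \times \ZZ/p$. Fix $\beta \in k \setminus \FF_p$ and put
\[
	A := \FF_p + \FF_p \beta, \qquad b := (\beta^p - \beta)^{p-1} \neq 0,
\]
\[
	L(x) = L_{\beta}(x) := (x^p - x)^p - b(x^p - x) = x^q - (1+b) x^p + bx.
\]
The polynomial $L$ is additive and vanishes at $1$ and $\beta$. Hence $L(x) = \prod_{a \in A} (x - a)$. Note also that $L' = b$. Let $X_{\beta}$ and $Y_{\beta}$ be the smooth projective models of the curves~\eqref{eqn:curves}. They are $H$-curves for the action
\[
	\sigma x = x + 1, \qquad \tau x = x + \beta, \qquad \sigma y = \tau y = y.
\]
Since $q$ is prime to $2$ and to $q-1$, each of them has a single point $P$ above $x = \infty$. This point is therefore fixed by~$H$.

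For $t \in k$ consider the element
\[
	T_t := \sum_{i, j \in \FF_p} (i + jt) \, \sigma^i \tau^j \in k[H].
\]
Denote by $k[x]_{<d}$ the $k[H]$-module of polynomials of degree less than $d$.
\begin{Lemma} \label{lem:T}
	We have:
	\begin{enumerate}
		\item $T_{\beta} \, x^{q-1} = -bx$,
		\item $T_{\beta^p}$ annihilates $k[x]_{<q-1-p}$ and maps $k[x]_{<q}$ into $\Span_k(1, x^p)$.
	\end{enumerate}
\end{Lemma}
\begin{proof}
	The power sums $s_j := \sum_{a \in A} a^j$ satisfy, in $k((x^{-1}))$,
	\[
		\sum_{j \ge 0} s_j x^{-j-1} = \sum_{a \in A} \frac{1}{x-a} = \frac{b}{L(x)} = b x^{-q} + O(x^{p - 2q}).
	\]
	Thus $s_{q-1} = b$, and $s_j = 0$ for all other $j < 2q - p - 1$. As $2p < q$, this range includes all $j \le q - 1 + p$. Let $r \in \{1, p\}$ and $0 \le n < q$. Since $i + j\beta^r = (i + j \beta)^r$ for $i, j \in \FF_p$, we get
	\[
		T_{\beta^r} \, x^n = \sum_{a \in A} a^r (x+a)^n = \sum_{i=0}^n \binom{n}{i} s_{i+r} \, x^{n-i} = b \binom{n}{q-1-r} x^{n - (q-1-r)}.
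	\]
	For $r = 1$ and $n = q-1$ this is (1). For $r = p$ we have $q - 1 - p = (p-2)p + (p-1)$. By Lucas's theorem, the last binomial coefficient then vanishes in $k$ unless $n = q-1-p$ or $n = q-1$. This gives~(2).
\end{proof}

\section{Holomorphic differentials of $Y_{\beta}$} \label{sec:holo}
\begin{Theorem} \label{thm:holo}
	The $k[H]$-module $H^0(Y_{\beta}, \Omega_{Y_{\beta}})$ has a two-dimensional direct summand $M_{\beta}$ on which $\sigma \neq 1$ and $\tau - 1 = \beta (\sigma - 1)$. In particular, the modules $M_{\beta}$ for $\beta \in k \setminus \FF_p$ are pairwise non-isomorphic.
\end{Theorem}
\begin{proof}
	The plane curve of degree $q$
	\[
		y^{q-1} z = x^q - (1+b) x^p z^{q-p} + b x z^{q-1}
	\]
	is smooth. In the chart $z = 1$ this follows from $L' = b \neq 0$. At the remaining point $(0:1:0)$ the partial derivative with respect to $z$ is non-zero. So this curve is $Y_{\beta}$, and by adjunction the forms $x^i y^j \, dy/L'(x)$ with $i, j \ge 0$ and $i + j \le q-3$ are a basis of its holomorphic differentials. As $L'$ is constant and $y$ is invariant, we obtain a decomposition of $k[H]$-modules
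	\[
		H^0(Y_{\beta}, \Omega_{Y_{\beta}}) = \bigoplus_{j = 0}^{q-3} k[x]_{<q-2-j} \cdot y^j \, dy.
	\]
	The summand with $j = q-4$ is isomorphic to $\Span_k(1, x)$, which has the required properties.
\end{proof}

\section{The de Rham cohomology of $X_{\beta}$} \label{sec:dR}
\begin{Theorem} \label{thm:dR}
	The element $T_t$ annihilates $H^1_{dR}(X_{\beta})$ if and only if $t = \beta^p$. In particular, the $(q-1)$-dimensional $k[H]$-modules $H^1_{dR}(X_{\beta})$ for $\beta \in k \setminus \FF_p$ are pairwise non-isomorphic.
\end{Theorem}
The curve $X := X_{\beta}$ is hyperelliptic of genus $g := (q-1)/2$. Note that $g \ge p$. We have $\ord_P(x) = -2$ and $\ord_P(y) = -q$. The invariant form $\omega := dx/y = (2/b) \, dy$ has divisor $(q-3)P$, and $H^0(X, \Omega_X) = k[x]_{<g} \cdot \omega$.

Cover $X$ by the $H$-stable affine open sets $U := X \setminus \{P\}$ and $V := X \setminus \{ y = 0 \}$. Then $H^1_{dR}(X)$ is the space of triples
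\[
	(\omega_U, u, \omega_V) \in \Omega_X(U) \times \mc O_X(U \cap V) \times \Omega_X(V), \qquad \omega_U - \omega_V = du,
\]
modulo the triples $(du_U, u_U - u_V, du_V)$ with $u_U \in \mc O_X(U)$ and $u_V \in \mc O_X(V)$. In the Hodge--de Rham exact sequence
\begin{equation} \label{eqn:hdr}
	0 \to H^0(X, \Omega_X) \to H^1_{dR}(X) \to H^1(X, \mc O_X) \to 0
\end{equation}
the maps are $\xi \mapsto (\xi, 0, \xi)$ and $(\omega_U, u, \omega_V) \mapsto u$. We regard the first one as an inclusion.

For $f \in k[x]_{<q}$ we have $d(f/y) = f' \omega - f \, dy/y^2$. The form $f' \omega$ is regular on $U$. The form $f \, dy/y^2$ is regular on $V$, because its order at $P$ is at least $-2(q-1) + (q-3) + 2q > 0$. Hence there is a homomorphism of $k[H]$-modules
\[
	\eta : k[x]_{<q} \to H^1_{dR}(X), \qquad \eta(f) := \left( f' \omega, \ \frac{f}{y}, \ \frac{f \, dy}{y^2} \right).
\]
\begin{Lemma} \label{lem:eta}
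	The map $\eta$ has the following properties:
	\begin{enumerate}
		\item if $\deg f \le g$, then $\eta(f) = f' \omega$,
		\item $H^1_{dR}(X) = k[x]_{<g} \cdot \omega + \eta(k[x]_{<q})$.
	\end{enumerate}
\end{Lemma}
\begin{proof}
	(1) In this case $f/y \in \mc O_X(V)$. Adding the coboundary $(0, -f/y, d(f/y))$ to $\eta(f)$ gives $(f' \omega, 0, f' \omega)$.

	(2) The functions $x^n/y$ with $g < n \le 2g$ have poles at $P$ of orders $1, 3, \ldots, 2g-1$. The order of a pole at $P$ of an element of $\mc O_X(U) = k[x] \oplus k[x] y$ is even or at least $2g+1$, and elements of $\mc O_X(V)$ are regular at $P$. So these $g$ functions are linearly independent in
	\[
		H^1(X, \mc O_X) = \mc O_X(U \cap V)/(\mc O_X(U) + \mc O_X(V)),
	\]
	and thus form a basis of this space. Now apply~\eqref{eqn:hdr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dR}]
	We combine Lemmas~\ref{lem:T} and~\ref{lem:eta}. Since $g \le 2g - p = q-1-p$, the element $T_{\beta^p}$ annihilates $k[x]_{<g} \cdot \omega$. It maps $\eta(k[x]_{<q})$ into the span of $\eta(1)$ and $\eta(x^p)$. Both of these classes vanish, because $1$ and $x^p$ have degree at most $g$ and zero derivative. Hence $T_{\beta^p}$ annihilates $H^1_{dR}(X)$. On the other hand,
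	\[
		T_{\beta} \, \eta(x^{q-1}) = \eta(-bx) = -b \omega \neq 0.
	\]
	Thus the endomorphism of $H^1_{dR}(X)$ given by $T_t$ is an affine-linear function of $t$ which vanishes at $\beta^p$, but not identically. It therefore has no other zero.
\end{proof}

\section{Proof of Main Theorem} \label{sec:proof}
The following result lets us pass from a subgroup to the whole group.
\begin{Proposition} \label{prop:cover}
	Let $H$ be any subgroup of a finite group $G$, and let $X$ be an $H$-curve with a point $P$ fixed by $H$. Then there exist a $G$-curve $Z$ and a finite $H$-equivariant morphism $Z \to X$ of degree prime to $p$.
\end{Proposition}
\begin{proof}[Proof of Main Theorem]
	For odd $p$, every non-cyclic $p$-group contains $\ZZ/p \times \ZZ/p$ (cf. \cite[Theorem~5.4.10]{Gorenstein}). Fix such a subgroup $H$ of $G$.

	Suppose that $\Indec^{\star}(k[G])$ is finite. Then the restrictions of its members to $H$ have, up to isomorphism, finitely many indecomposable summands $N_1, \ldots, N_s$. By the Krull--Schmidt theorem, for every $G$-curve $Z$ every direct summand of the $k[H]$-module $H^1_{\star}(Z)$ is a sum of copies of the $N_i$. In particular, such summands fall into finitely many isomorphism classes in each dimension.

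	By Proposition~\ref{prop:cover} and Lemma~\ref{lem:trace}, these summands include all the modules $M_{\beta}$ if $\star = Hdg$, and all the modules $H^1_{dR}(X_{\beta})$ if $\star = dR$. Since $k \setminus \FF_p$ is infinite, this contradicts Theorem~\ref{thm:holo} in the first case and Theorem~\ref{thm:dR} in the second.
\end{proof}

It remains to construct the cover.
\begin{proof}[Proof of Proposition~\ref{prop:cover}]
	Let $n := [G:H]$. If $n = 1$, take $Z = X$. Assume from now on that $n \ge 2$.

	\smallskip
	\noindent \textbf{Step 1: the coordinate axes.}
	Let
	\[
		W := \{ w : G \to X \ : \ w(h \gamma) = h \, w(\gamma) \textrm{ for all } h \in H, \, \gamma \in G \}.
	\]
	Evaluation at representatives $\gamma_1 = 1, \gamma_2, \ldots, \gamma_n$ of $H \backslash G$ identifies $W$ with the smooth projective variety $X^n$. The group $G$ acts on $W$ by $(\gamma w)(\delta) := w(\delta \gamma)$. The first projection $\pi : W \to X$, $\pi(w) = w(1)$, is $H$-equivariant.

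	Let $C_i \cong X$ be the $i$th coordinate axis through $(P, \ldots, P)$. As $H$ fixes $P$, it consists of the functions equal to $P$ outside $H \gamma_i$. Hence $G$ permutes the $C_i$ transitively, and the reduced curve $C := C_1 \cup \ldots \cup C_n$ is $G$-stable. The map $\pi$ is an isomorphism on $C_1$ and is constant on the other axes.

	Denote by $W^{\circ} \subset W$ the open set of points with trivial stabilizer. Take $w \in C_1$ such that $w(1)$ differs from $P$ and has trivial stabilizer in $H$. Then $(\gamma w)(1) = w(\gamma) \neq w(1)$ for all $\gamma \neq 1$, so $w \in W^{\circ}$. It follows that $W^{\circ}$ meets every $C_i$.

	\smallskip
	\noindent \textbf{Step 2: an invariant complete intersection.}
	The quotient map $\rho : W \to W/G$ is finite, and it is \'etale on $W^{\circ}$. Embed $W/G$ in some $\PP^N$ and let $J \subset k[t_0, \ldots, t_N]$ be the homogeneous ideal of the reduced curve $\rho(C)$. Choose $e$ \emph{divisible by $p$} such that $J$ is generated in degrees less than $e$. Let $F_1, \ldots, F_{n-1} \in J_e$ be general forms, and let $\Gamma \subset W$ be the scheme of zeros of their pullbacks. It is $G$-stable and contains $C$. We claim that $\Gamma$ has dimension one and that its cycle is
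	\begin{equation} \label{eqn:cycle}
		[\Gamma] = [Z_0] + [C_1] + \ldots + [C_n],
	\end{equation}
	where $Z_0 \not\subset C$ is an integral curve that meets $W^{\circ}$.

	Consider first the complement of $C$. The linear system $J_e$ defines a morphism $\PP^N \setminus \rho(C) \to \PP^M$, and this morphism is unramified. Indeed, its source is covered by the open sets $\{ F \neq 0 \}$ with $F \in J_{e-1}$, and on such a set the forms $t_0 F, \ldots, t_N F \in J_e$ already define an immersion. Composing with $\rho$, we obtain a morphism $W \setminus C \to \PP^M$ that has finite fibres and is unramified on $W^{\circ} \setminus C$. Apply Theorem~\ref{thm:bertini} to $W \setminus C$ and to $W^{\circ} \setminus C$. It shows that $\Gamma \setminus C$ is irreducible of dimension one, and that its intersection with $W^{\circ}$ is non-empty and smooth. So the closure $Z_0$ of $\Gamma \setminus C$, taken with the reduced structure, meets $W^{\circ}$ and has multiplicity one in $\Gamma$.

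	Next, fix for each $i$, independently of the $F_j$, a point $w \in C_i \cap W^{\circ}$ at which $C$ is smooth. Since $\rho$ is \'etale at $w$, the scheme $\rho^{-1}(\rho(C))$ is reduced near $w$, so it agrees there with $C$. Hence the pullbacks of the forms in $J_e$ generate the ideal $I \subset \mc O_{W, w}$ of~$C$. The space $I/\mathfrak m_w I$ has dimension $n-1$. By Nakayama's lemma, the general forms $F_1, \ldots, F_{n-1}$ already generate $I$. Thus $\Gamma = C_i$ near $w$, which proves~\eqref{eqn:cycle}.

	\smallskip
	\noindent \textbf{Step 3: the degree of the residual curve.}
	The curve $Z_0$ is $G$-stable because $\Gamma$ and $C$ are, and the action on it is faithful because it meets $W^{\circ}$. So its normalization $Z$ is a $G$-curve, and $\pi$ induces an $H$-equivariant morphism $\varphi : Z \to X$.

	Put $\mc L := \rho^* \mc O(1)$. The curve $\Gamma$ is a proper intersection of $n-1$ divisors of class $\mc L^{\otimes e}$ in the smooth variety $W$. Intersecting \eqref{eqn:cycle} with $\pi^* \mc O_X(P)$ therefore yields
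	\[
		\deg \varphi^* \mc O_X(P) + 1 = e^{n-1} \cdot \big( \mc L^{n-1} \cdot \pi^* \mc O_X(P) \big) \equiv 0 \pmod p.
	\]
	Hence $\varphi$ is non-constant and $\deg \varphi \equiv -1 \pmod p$.
\end{proof}

\begin{Remark}
	The construction of $Y_{\beta}$ and the proofs of Lemma~\ref{lem:trace}, Theorem~\ref{thm:holo} and Proposition~\ref{prop:cover} remain valid for $p = 2$. So in characteristic $2$ the set $\Indec^{Hdg}(k[G])$ is infinite for every finite group $G$ that contains the Klein group. This answers a part of \cite[Question~1.2]{Garnek}.
\end{Remark}

\end{document}
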